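\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Wp}{\mathsf{W}_p}
\newcommand{\GWp}{\mathsf{W}_p^{(\sigma)}}
\newcommand{\dto}{\stackrel{d}{\to}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Limit distributions for smooth Wasserstein distances]
{Limit distributions for smooth $p$-Wasserstein distances: a short proof by displacement}
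\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldfeld, Kato, Nietert, and Rioux found the limit distributions of the empirical
Gaussian-smoothed $p$-Wasserstein distance for $1<p<\infty$, with one or two samples,
under the null and under the alternative. We give a short proof of all four limits. The
smoothed empirical measure is shown to be, up to a negligible error, the image of the
smoothed population under a small displacement. The displacement is an average of explicit
i.i.d.\ vector fields and obeys the central limit theorem in $L^p$. It yields couplings
whose costs match elementary lower bounds. The argument needs no entropy estimates, and no
regularity, uniqueness, or stability of optimal transport potentials. It also removes the
sub-Weibull assumption from the one-sample alternative.
\end{abstract}

\keywords{Continuity equation, Gaussian smoothing, limit distribution, Wasserstein distance}
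\subjclass{60F05, 62E20, 49Q22}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $\cP_p$ be the set of Borel probability measures on $\R^d$ with finite $p$th moment.
The $p$-Wasserstein distance on $\cP_p$ and its smooth version are
\[
\Wp(\mu,\nu)=\inf_{\pi}\Big[\int|x-y|^p\,d\pi(x,y)\Big]^{1/p},
\qquad
\GWp(\mu,\nu)=\Wp(\mu*\gamma_\sigma,\nu*\gamma_\sigma),
\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$, and
$\gamma_\sigma=N(0,\sigma^2I_d)$ has density $\phi_\sigma$. Under suitable tail conditions
the smooth distance can be estimated at rate $n^{-1/2}$ in every dimension. For $p>1$, the
fluctuations at this scale were identified by Goldfeld, Kato, Nietert, and Rioux
\cite[Theorem~1.1]{GKNR}, assuming that $X\sim\mu$ satisfies
\begin{equation}\label{eq:moment}
\int_0^\infty e^{\theta_0r^2/(2\sigma^2)}\sqrt{\Prob(|X|>r)}\,dr<\infty
\quad\text{for some }\theta_0>p-1 .
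\end{equation}
The purpose of this paper is to give a simpler proof of their theorem. The statement below
is theirs, except that Part (iii) no longer requires $\nu$ to be sub-Weibull.

\begin{theorem}[Main results]\label{thm:main}
Fix $d\ge1$, $\sigma>0$, $1<p<\infty$, and $q=p/(p-1)$. Let $\mu,\nu\in\cP_p$, where $\mu$
satisfies Condition \eqref{eq:moment}. Write $\hat\mu_n$ and $\hat\nu_n$ for the empirical
measures of independent observations $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_n\sim\nu$.
Let $g$ be any optimal transport potential from $\mu*\gamma_\sigma$ to $\nu*\gamma_\sigma$,
with $c$-transform $g^c$ (see Lemma~\ref{lem:duality}), and put
\[
\mathcal F=\big\{\varphi\in C_0^\infty:\|\nabla\varphi\|_{L^q(\mu*\gamma_\sigma)}\le1\big\}.
\]
\begin{enumerate}
\item[(i)] (One-sample null case) There is a centered Gaussian process
$(G_\mu(\varphi))_{\varphi\in C_0^\infty}$ with covariance
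$\Cov_\mu(\varphi*\phi_\sigma,\psi*\phi_\sigma)$, whose paths are linear and continuous
for the seminorm $\|\nabla\varphi\|_{L^q(\mu*\gamma_\sigma)}$, such that
\[
\sqrt n\,\GWp(\hat\mu_n,\mu)\dto\sup_{\varphi\in\mathcal F}G_\mu(\varphi).
\]
\item[(ii)] (Two-sample null case) For $\nu=\mu$, and with $G_\mu'$ an independent copy of
$G_\mu$,
\[
\sqrt n\,\GWp(\hat\mu_n,\hat\nu_n)\dto
\sup_{\varphi\in\mathcal F}\big[G_\mu(\varphi)-G'_\mu(\varphi)\big].
\]
\item[(iii)] (One-sample alternative case) For $\nu\ne\mu$,
\[
\sqrt n\big(\GWp(\hat\mu_n,\nu)-\GWp(\mu,\nu)\big)\dto
N\bigg(0,\frac{\Var_\mu(g*\phi_\sigma)}{p^2[\GWp(\mu,\nu)]^{2(p-1)}}\bigg).
\]
\item[(iv)] (Two-sample alternative case) For $\nu\ne\mu$ that also satisfies Condition
\eqref{eq:moment},
\[
\sqrt n\big(\GWp(\hat\mu_n,\hat\nu_n)-\GWp(\mu,\nu)\big)\dto
N\bigg(0,\frac{\Var_\mu(g*\phi_\sigma)+\Var_\nu(g^c*\phi_\sigma)}
{p^2[\GWp(\mu,\nu)]^{2(p-1)}}\bigg).
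\]
\end{enumerate}
\end{theorem}

The idea is to treat the sampling error as a motion of points. Put
$\rho=\mu*\gamma_\sigma$. Sliding a Gaussian along the segment from $\E[X]$ to $X_i$
produces an explicit vector field. After centering, the normalized sum of these fields
converges in $L^p(\rho;\R^d)$ to a Gaussian field $\V_\mu$. We show that, on a suitable
probability space,
\begin{equation}\label{eq:idea}
\Wp\big(\hat\mu_n*\gamma_\sigma,\;(\id+n^{-1/2}\V_\mu)_\#\rho\big)=o(n^{-1/2})
\quad\text{almost surely}.
\end{equation}
In all four cases, an upper bound then comes from displacing the two ends of an optimal
coupling of the smoothed populations. The matching lower bound is Taylor's formula under
the null and weak duality under the alternative.

One might expect that matching the bounds under the alternative requires differentiating
$g$. It does not. The two bounds are linear in the perturbation, so each is described by a
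function of a single observation. One function lies below the other and both have mean
zero, so they agree almost everywhere.

\subsection{Literature review}
Parametric rates for $\GWp$ were obtained in \cite{GGNP} for $p=1,2$ and in \cite{NGK} for
general $p$. For the limit theory at $p=1$, see \cite{SGK}.

The original proof of Theorem~\ref{thm:main} applies the extended functional delta method
in a dual Sobolev space. It has three main components, each of which is replaced here.
\begin{itemize}
\item Weak convergence in the dual space is derived from a Donsker theorem \cite{NGK},
which rests on the Gaussian Poincar\'e inequality, bounds on derivatives up to order
$\lfloor d/2\rfloor+1$, and the entropy of H\"older balls. We use one pointwise inequality
for $\phi_\sigma$ and the classical central limit theorem (CLT) in Lebesgue spaces.
\item The derivative under the null is computed by solving a nonlinear variational problem
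and is then upgraded from the G\^ateaux to the Hadamard sense. We use \eqref{eq:idea} and
the Hahn--Banach theorem.
\item The derivative under the alternative uses local Lipschitz regularity \cite{GM},
growth estimates \cite{MNW}, and uniqueness and stability \cite{dBGL} of potentials. We
use \eqref{eq:idea} again, and need only the existence of an integrable optimal dual pair.
\end{itemize}

Three later works are close to our subject. A general delta method for regularized
transport, again based on Donsker classes, is developed in \cite{GKRS} and applied to
compactly supported kernels. Yang and Zhang \cite{YZ} treat the two-sample alternative
under moments of order greater than $d+2p$, by bracketing entropy together with uniqueness
and stability of potentials. Their moment assumption is much weaker than
\eqref{eq:moment}, and we do not recover it; they do not consider the null limit. Wang
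\cite{Wang} proves null limits for smooth adapted Wasserstein distances. With one time
period, these include Part (i) for compactly supported $\mu$ and for certain scalar or
nearly log-concave laws. Wang's upper bound moves mass along smooth flows and controls the
remainder by Poincar\'e inequalities, a scheme related to our proof of
Proposition~\ref{prop:displacement}.

Several ingredients below are known. The approximation \eqref{eq:idea} and its use for
differentiating $\Wp^p$ are modeled on \cite[Proposition~8.4.6 and Theorem~8.4.7]{AGS}.
Those results hold at almost every time along a curve, whereas we need sequences that
approach a prescribed measure. Lemma~\ref{lem:comparison} is a form of the comparison
inequality in \cite{DNS,Peyre} and \cite[Proposition~2.1]{GKNR}. The Taylor lower bound
follows \cite[Theorem~7.26]{Vil03} and \cite{GKNR}. The lower bound by weak duality and
the Jensen bound on the smoothed density also appear in \cite{GKNR}, and
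\cite[Remark~5.1]{GKNR} notes that for $p=2$ the Hilbert space CLT can replace the Donsker
theorem. Flows along segments \cite[Section~4.2]{San} and the construction of velocities
by Hahn--Banach (used, for example, in \cite{Wang}) are standard devices. We prove each of
these steps in the form needed, and invoke no result of \cite{GKNR}.

\subsection{Organization}
Section~\ref{sec:background} states three textbook results and defines velocities.
Section~\ref{sec:limit} presents the steps of the argument and deduces
Theorem~\ref{thm:main}. The steps are proved in Section~\ref{sec:proofs}, and
Section~\ref{sec:conclusion} comments on their scope.

\subsection{Notation}
The parameters $d,\sigma,p,q$ are fixed throughout, and $t_n=n^{-1/2}$. We write
$h(\varphi)=\int\varphi\,dh$ for a signed measure $h$, $T_\#\rho$ for the image of $\rho$
under $T$, and $C_0^\infty$ for the smooth compactly supported functions on $\R^d$. The
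norm of $v\in L^p(\rho;\R^d)$ is $\|v\|_{L^p(\rho)}=(\int|v|^pd\rho)^{1/p}$, where
$|\cdot|$ is Euclidean. Let $\cP_p^+$ consist of the measures in $\cP_p$ with a
continuous, strictly positive Lebesgue density. It contains $\mu*\gamma_\sigma$ for every
$\mu\in\cP_p$.

\section{Background}\label{sec:background}

\subsection{Wasserstein distances}
For $g:\R^d\to[-\infty,\infty)$, the $c$-transform is $g^c(y)=\inf_x[|x-y|^p-g(x)]$.

\begin{lemma}[Duality; Theorem 5.10 in \cite{Vil09}]\label{lem:duality}
Any $\rho,\eta\in\cP_p$ have an optimal coupling for $\Wp$. There is also a Borel function
$g\in L^1(\rho)$ with $g^c\in L^1(\eta)$ and $\Wp^p(\rho,\eta)=\rho(g)+\eta(g^c)$.
\end{lemma}

Any such $g$ is called an \emph{optimal transport potential} from $\rho$ to $\eta$.
Integrating the inequality $g(x)+g^c(y)\le|x-y|^p$ against a coupling gives the weak
duality bound
\begin{equation}\label{eq:weak}
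\Wp^p(\rho',\eta')-\Wp^p(\rho,\eta)\ge(\rho'-\rho)(g)+(\eta'-\eta)(g^c)
\end{equation}
for all $\rho',\eta'\in\cP_p$ with $g\in L^1(\rho')$ and $g^c\in L^1(\eta')$.

We also use one direction of the Benamou--Brenier formula.

\begin{lemma}[Theorem 8.3.1 in \cite{AGS}]\label{lem:BB}
Let $(\lambda_s)_{0\le s\le1}$ be a weakly continuous curve in $\cP_p$, and let
$(y,s)\mapsto b_s(y)$ be a Borel vector field with
$\int_0^1\|b_s\|_{L^p(\lambda_s)}ds<\infty$. If
$\partial_s\lambda_s+\nabla\cdot(b_s\lambda_s)=0$ in the sense of distributions on
$\R^d\times(0,1)$, then $\Wp(\lambda_0,\lambda_1)\le\int_0^1\|b_s\|_{L^p(\lambda_s)}ds$.
\end{lemma}

\subsection{The CLT in Lebesgue spaces}
Since $L^k$ has type 2 for $2\le k<\infty$, the theorem of Hoffmann-J{\o}rgensen and
Pisier \cite{HJP} applies to it.

\begin{lemma}[Theorem 10.5 in \cite{LT}]\label{lem:CLT}
Let $m$ be a finite Borel measure on $\R^d$ and $2\le k<\infty$. If $\xi_1,\xi_2,\dots$
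are i.i.d.\ in $L^k(m;\R^d)$ and $\E\|\xi_1\|^2_{L^k(m)}<\infty$, then
$n^{-1/2}\sum_{i=1}^n(\xi_i-\E\xi_i)$ converges in distribution in $L^k(m;\R^d)$ to a
centered Gaussian element with the covariance of $\xi_1$.
\end{lemma}

\subsection{Velocities and tangents}

\begin{definition}\label{def:velocity}
Let $\rho\in\cP_p^+$ and $v\in L^p(\rho;\R^d)$.
\begin{enumerate}
\item[(i)] The field $v$ is a \emph{velocity} at $\rho$ for a finite signed measure $h$ if
$h=-\nabla\cdot(v\rho)$, that is,
\[
h(\varphi)=\int\langle\nabla\varphi,v\rangle\,d\rho\quad\text{for all }\varphi\in C_0^\infty.
\]
\item[(ii)] A sequence $(\rho_n)$ in $\cP_p^+$ has \emph{tangent} $v$ at $\rho$ if the
measures $(\rho_n-\rho)/t_n$ have velocities $v_n$ at $\rho$ with $v_n\to v$ in
$L^p(\rho;\R^d)$.
\end{enumerate}
\end{definition}

Tangents need not be unique: adding a velocity for the zero measure gives another tangent.
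We will use this freedom under the null. Velocities control distances as follows.

\begin{lemma}[Comparison]\label{lem:comparison}
Let $\rho,\alpha,\beta\in\cP_p^+$ with $\alpha\ge\rho/2$. If $v$ is a velocity at $\rho$
for $\beta-\alpha$, then $\Wp(\alpha,\beta)\le2p\|v\|_{L^p(\rho)}$.
\end{lemma}

\begin{proof}
The curve $\lambda_s=(1-s)\alpha+s\beta$ solves the continuity equation with
$b_s=v\,d\rho/d\lambda_s$. Since $d\rho/d\lambda_s\le2/(1-s)$, we have
$\|b_s\|_{L^p(\lambda_s)}\le2^{1/q}(1-s)^{-1/q}\|v\|_{L^p(\rho)}$. Apply
Lemma~\ref{lem:BB} and $\int_0^1(1-s)^{-1/q}ds=p$.
\end{proof}

\section{Limit distribution theory}\label{sec:limit}

\subsection{Preliminaries}\label{sec:prelim}
Two propositions are shared by all four cases. The first supplies a tangent for the
smoothed empirical measures.

\begin{proposition}[Velocity of one observation]\label{prop:field}
Let $X\sim\mu$ satisfy Condition \eqref{eq:moment}, and put $\rho=\mu*\gamma_\sigma$.
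There is a continuous map $x\mapsto V^\mu_x$ from $\R^d$ to $L^p(\rho;\R^d)$ such that:
\begin{enumerate}
\item[(i)] $V^\mu_x$ is a velocity at $\rho$ for $\delta_x*\gamma_\sigma-\rho$, for every $x$;
\item[(ii)] $\E\|V^\mu_X\|_{L^p(\rho)}^2<\infty$ and $\E V^\mu_X=0$;
\item[(iii)] $n^{-1/2}\sum_{i=1}^nV^\mu_{X_i}\dto\V_\mu$ in $L^p(\rho;\R^d)$, where
$\V_\mu$ is centered Gaussian with the covariance of $V^\mu_X$.
\end{enumerate}
\end{proposition}

The second is deterministic. It turns any tangent into a displacement.

\begin{proposition}[Approximation by a displacement]\label{prop:displacement}
If $(\rho_n)$ has tangent $v$ at $\rho\in\cP_p^+$, then
\[
\Wp\big(\rho_n,(\id+t_nv)_\#\rho\big)=o(t_n).
\]
\end{proposition}

\subsubsection*{Reduction to almost sure convergence}
In the proof of Theorem~\ref{thm:main} we write
\[
\rho=\mu*\gamma_\sigma,\qquad \eta=\nu*\gamma_\sigma,\qquad
\rho_n=\hat\mu_n*\gamma_\sigma,\qquad v_n=n^{-1/2}\sum_{i=1}^nV^\mu_{X_i},
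\]
taking $\nu=\mu$ in Part (i). By linearity, $v_n$ is a velocity for $(\rho_n-\rho)/t_n$.
As $L^p(\rho;\R^d)$ is Polish, Skorohod's representation theorem gives copies
$\tilde v_n$ of $v_n$ that converge almost surely to a copy $v$ of $\V_\mu$. For each $n$,
draw a sample from the conditional law of $(X_1,\dots,X_n)$ given $v_n=\tilde v_n$ (see
\cite[Theorems 4.30 and 6.10]{Kal}). This sample has law $\mu^{\otimes n}$, and the field
$v_n$ computed from it equals $\tilde v_n$ almost surely. The theorem concerns only the
law of a statistic for each $n$, so we may work with these samples. Their dependence on
$n$ is left out of the notation.

In Parts (ii) and (iv), do the same independently for $\nu$. This gives
$\eta_n=\hat\nu_n*\gamma_\sigma$ and $w_n=n^{-1/2}\sum_{i=1}^nV^\nu_{Y_i}\to w$, where $w$
is a copy of $\V_\nu$ independent of $v$. In Parts (i) and (iii), set $\eta_n=\eta$ and
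$w_n=w=0$. In every case the empirical distance is $\Wp(\rho_n,\eta_n)$, and almost surely
\begin{equation}\label{eq:as}
(\rho_n)\text{ has tangent }v\text{ at }\rho,\qquad
(\eta_n)\text{ has tangent }w\text{ at }\eta .
\end{equation}

\subsection{Limit distributions under the null}\label{sec:null}

\begin{proposition}[Expansion at a common base point]\label{prop:null}
If $(\rho_n)$ and $(\eta_n)$ are any sequences with tangents $v$ and $w$ at the same
$\rho\in\cP_p^+$, then
\[
\lim_{n\to\infty}\frac{\Wp(\rho_n,\eta_n)}{t_n}
=\sup\Big\{\int\langle\nabla\varphi,v-w\rangle\,d\rho:
\varphi\in C_0^\infty,\ \|\nabla\varphi\|_{L^q(\rho)}\le1\Big\}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Parts (i) and (ii)]
Define $G_\mu(\varphi)=\int\langle\nabla\varphi,v\rangle d\rho$. This process is centered
Gaussian and linear in $\varphi$, and H\"older's inequality gives the required continuity.
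It has the stated covariance because, by Proposition~\ref{prop:field}(i),
\[
\int\langle\nabla\varphi,V^\mu_X\rangle\,d\rho
=(\varphi*\phi_\sigma)(X)-\mu(\varphi*\phi_\sigma).
\]
The process $\varphi\mapsto\int\langle\nabla\varphi,w\rangle d\rho$ vanishes in Part (i)
and is an independent copy of $G_\mu$ in Part (ii). Both limits now follow from
\eqref{eq:as} and Proposition~\ref{prop:null}.
\end{proof}

\subsection{Limit distributions under the alternative}\label{sec:alt}
Fix an optimal coupling $\pi$ of $\rho$ and $\eta$. Let $j(z)=p|z|^{p-2}z$, with $j(0)=0$,
be the gradient of $|z|^p$, and set
\[
L_1(v)=\int\langle j(x-y),v(x)\rangle\,d\pi(x,y),\qquad
L_2(w)=-\int\langle j(x-y),w(y)\rangle\,d\pi(x,y).
\]
Since $|j(x-y)|^q=p^q|x-y|^p$ is $\pi$-integrable, these are bounded linear functionals on
$L^p(\rho;\R^d)$ and $L^p(\eta;\R^d)$, respectively.

\begin{proposition}[Upper bound]\label{prop:upper}
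If $(\rho_n)$ and $(\eta_n)$ are any sequences with tangents $v$ at $\rho$ and $w$ at
$\eta$, then
\[
\Wp^p(\rho_n,\eta_n)-\Wp^p(\rho,\eta)\le t_n\big[L_1(v)+L_2(w)\big]+o(t_n).
\]
\end{proposition}

The next lemma shows that this upper bound meets the lower bound \eqref{eq:weak}.

\begin{lemma}[The two bounds agree]\label{lem:identify}
For $\mu$-a.e.\ $x$, we have $g\in L^1(\delta_x*\gamma_\sigma)$ and
\[
(g*\phi_\sigma)(x)-\rho(g)=L_1(V^\mu_x).
\]
If $\nu$ also satisfies Condition \eqref{eq:moment}, then for $\nu$-a.e.\ $y$ we have
$g^c\in L^1(\delta_y*\gamma_\sigma)$ and $(g^c*\phi_\sigma)(y)-\eta(g^c)=L_2(V^\nu_y)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Parts (iii) and (iv)]
Almost surely, Lemma~\ref{lem:identify} applies at every sample point. Averaging over the
sample gives $(\rho_n-\rho)(g)=t_nL_1(v_n)$ and $(\eta_n-\eta)(g^c)=t_nL_2(w_n)$; in Part
(iii) the second identity reads $0=0$. Hence \eqref{eq:weak}, \eqref{eq:as}, and
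Proposition~\ref{prop:upper} give, almost surely,
\[
L_1(v_n)+L_2(w_n)\le\frac{\Wp^p(\rho_n,\eta_n)-\Wp^p(\rho,\eta)}{t_n}
\le L_1(v)+L_2(w)+o(1).
\]
So the middle term converges to $L_1(v)+L_2(w)$. By Proposition~\ref{prop:field} and
Lemma~\ref{lem:identify}, $L_1(v)$ is centered normal with variance
$\E[L_1(V^\mu_X)^2]=\Var_\mu(g*\phi_\sigma)<\infty$. The term $L_2(w)$ is zero in Part
(iii). In Part (iv) it is independent of $L_1(v)$ and has law
$N(0,\Var_\nu(g^c*\phi_\sigma))$.

Finally, $\mu\ne\nu$ implies $\rho\ne\eta$, since the characteristic function of
$\gamma_\sigma$ has no zeros. The map $s\mapsto s^{1/p}$ is therefore differentiable at
$\Wp^p(\rho,\eta)$, with derivative $1/(p\Wp^{p-1}(\rho,\eta))$. This gives the stated
limits.
\end{proof}

\section{Remaining proofs}\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Proposition~\ref{prop:field}]
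\underline{Step 1: centering}. Restricting the integral in \eqref{eq:moment} to $[r-1,r]$
shows that $\Prob(|X|>r)\le Ce^{-\theta_0(r-1)^2/\sigma^2}$ for $r\ge1$. Fix
$\theta\in(p-1,\theta_0)$ and put
\[
A(x)=|x|\,e^{\theta|x|^2/(2\sigma^2)}.
\]
The tail bound gives $\E[A(X-\E X)^2]<\infty$, and this is all we use of
\eqref{eq:moment}. The conclusions are invariant under translating $\mu$, so we may assume
that $\E X=0$ and $\E[A(X)^2]<\infty$. By Jensen's inequality, the density $f$ of $\rho$
then satisfies
\begin{equation}\label{eq:jensen}
\frac{f(y)}{\phi_\sigma(y)}=\E\,e^{(2\langle X,y\rangle-|X|^2)/(2\sigma^2)}
\ge e^{-\E|X|^2/(2\sigma^2)}=:c_0>0 .
\end{equation}

\underline{Step 2: the field}. Define
\[
U_x(y)=\frac{x}{f(y)}\int_0^1\phi_\sigma(y-sx)\,ds .
\]
For $\varphi\in C_0^\infty$, Fubini's theorem and the fundamental theorem of calculus give
\begin{equation}\label{eq:flux}
\int\langle\nabla\varphi,U_x\rangle\,d\rho
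=\int\!\!\int_0^1\langle\nabla\varphi(z+sx),x\rangle\,ds\,d\gamma_\sigma(z)
=(\delta_x*\gamma_\sigma-\gamma_\sigma)(\varphi).
\end{equation}
Apply the inequality $2\langle z,y\rangle-|z|^2\le\theta|z|^2+|y|^2/(1+\theta)$ with
$z=sx$ to the exponent of $\phi_\sigma(y-z)/\phi_\sigma(y)$. This separates the variables:
\begin{equation}\label{eq:product}
|U_x(y)|\le A(x)B(y),\qquad
B(y):=\frac{\phi_\sigma(y)}{f(y)}\exp\Big(\frac{|y|^2}{2\sigma^2(1+\theta)}\Big).
\end{equation}
The measure $dm=B^p\,d\rho$ is finite, because \eqref{eq:jensen} and $p<1+\theta$ yield
\[
\int B^p\,d\rho\le c_0^{1-p}\int\exp\Big(\frac{p|y|^2}{2\sigma^2(1+\theta)}\Big)
\,d\gamma_\sigma(y)<\infty .
\]

\underline{Step 3: the CLT}. Let $k=\max\{p,2\}$. By \eqref{eq:product}, the field $U_x/B$
is bounded by $A(x)$. Thus $x\mapsto U_x/B$ is continuous into $L^k(m;\R^d)$ by dominated
convergence, and $\E\|U_X/B\|_{L^k(m)}^2<\infty$. Lemma~\ref{lem:CLT} applies to
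$\xi_i=U_{X_i}/B$. Multiplication by $B$ is a bounded linear map from $L^k(m;\R^d)$ to
$L^p(\rho;\R^d)$, since $\|B\xi\|_{L^p(\rho)}=\|\xi\|_{L^p(m)}$ and $m$ is finite. Hence
$V^\mu_x:=U_x-\E U_X$ is continuous in $x$ and satisfies (ii) and (iii). Subtracting from
\eqref{eq:flux} its $\mu$-average in $x$ gives (i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:displacement}]
Let $f$ be the density of $\rho$, and let $v_n\to v$ be velocities for
$(\rho_n-\rho)/t_n$. Fix a smooth compactly supported vector field $u$. For small $t>0$,
the map $S_t=\id+tu$ is a diffeomorphism of $\R^d$ that equals the identity off the
support of $u$. The measure $\alpha_t=(S_t)_\#\rho$ belongs to $\cP_p^+$, and
$\ell_t=d\alpha_t/d\rho$ satisfies
\[
\ell_t\circ S_t=\frac{f}{(f\circ S_t)\det DS_t}.
\]
This ratio equals $1$ outside a fixed compact set, and $f$ is continuous and positive.
Therefore $\ell_t\to1$ uniformly as $t\downarrow0$. In particular, $\alpha_t\ge\rho/2$ for
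small $t$.

For $\varphi\in C_0^\infty$,
\[
(\alpha_t-\rho)(\varphi)
=\int_0^t\!\!\int\langle(\nabla\varphi)\circ S_s,u\rangle\,d\rho\,ds
=\int_0^t\!\!\int\langle\nabla\varphi,u\circ S_s^{-1}\rangle\,\ell_s\,d\rho\,ds .
\]
So $(\alpha_t-\rho)/t$ has the velocity $u_t=t^{-1}\int_0^t(u\circ S_s^{-1})\,\ell_s\,ds$,
which tends to $u$ uniformly. It follows that $t_n(v_n-u_{t_n})$ is a velocity at $\rho$
for $\rho_n-\alpha_{t_n}$. For large $n$, Lemma~\ref{lem:comparison} gives
\[
\Wp(\rho_n,\alpha_{t_n})\le2p\,t_n\|v_n-u_{t_n}\|_{L^p(\rho)}.
\]
The coupling $(\id+t_nu,\id+t_nv)_\#\rho$ shows that
$\Wp(\alpha_{t_n},(\id+t_nv)_\#\rho)\le t_n\|u-v\|_{L^p(\rho)}$. Adding the two bounds,
\[
\limsup_{n\to\infty}\frac{\Wp\big(\rho_n,(\id+t_nv)_\#\rho\big)}{t_n}
\le(2p+1)\|v-u\|_{L^p(\rho)} .
\]
The fields $u$ are dense in $L^p(\rho;\R^d)$, so the left side is zero.
\end{proof}

\subsection{Proofs for Section~\ref{sec:null}}

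\begin{proof}[Proof of Proposition~\ref{prop:null}]
Write $M$ for the supremum and $D_n=\Wp(\rho_n,\eta_n)$.

\underline{Upper bound}. On the subspace $\{\nabla\varphi:\varphi\in C_0^\infty\}$ of
$L^q(\rho;\R^d)$, integration against $v-w$ is a linear functional of norm $M<\infty$. By
the Hahn--Banach theorem and $L^q$--$L^p$ duality, it is also represented by some
$\zeta\in L^p(\rho;\R^d)$ with $\|\zeta\|_{L^p(\rho)}=M$. Then $\zeta-(v-w)$ is a velocity
for the zero measure, so $w+\zeta$ is another tangent of $(\rho_n)$. Applying
Proposition~\ref{prop:displacement} to both sequences,
\[
D_n\le\Wp\big((\id+t_n(w+\zeta))_\#\rho,\,(\id+t_nw)_\#\rho\big)+o(t_n)\le t_nM+o(t_n).
\]

\underline{Lower bound}. Take $\varphi\in C_0^\infty$ with
$\|\nabla\varphi\|_{L^q(\rho)}\le1$, and let $\kappa=\min\{p,2\}>1$. The first and second
derivatives of $\varphi$ are bounded, so for some $C<\infty$,
\[
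\varphi(x)-\varphi(y)-\langle\nabla\varphi(y),x-y\rangle
\le C\min\{|x-y|,|x-y|^2\}\le C|x-y|^\kappa .
\]
Integrate against an optimal coupling of $\rho_n$ and $\eta_n$. H\"older's inequality
gives
\[
(\rho_n-\eta_n)(\varphi)\le\|\nabla\varphi\|_{L^q(\eta_n)}D_n+CD_n^\kappa .
\]
By the upper bound, $D_n=O(t_n)$ and $D_n^\kappa=o(t_n)$.
Proposition~\ref{prop:displacement} implies $\Wp(\eta_n,\rho)\to0$, so
$\|\nabla\varphi\|_{L^q(\eta_n)}\to\|\nabla\varphi\|_{L^q(\rho)}\le1$. Dividing by $t_n$
and using the definition of a tangent, we obtain
$\int\langle\nabla\varphi,v-w\rangle d\rho\le\liminf_nD_n/t_n$. Now take the supremum over
$\varphi$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:alt}}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
The image of $\pi$ under $(x,y)\mapsto(x+tv(x),y+tw(y))$ couples $(\id+tv)_\#\rho$ and
$(\id+tw)_\#\eta$. Its cost is
\[
F(t)=\int\big|x-y+t\big(v(x)-w(y)\big)\big|^p\,d\pi(x,y).
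\]
Proposition~\ref{prop:displacement} and the triangle inequality give
$\Wp(\rho_n,\eta_n)\le F(t_n)^{1/p}+o(t_n)$. Since $F$ is bounded on $[0,1]$ and
$s\mapsto s^p$ is locally Lipschitz, $\Wp^p(\rho_n,\eta_n)\le F(t_n)+o(t_n)$. Now
$F(0)=\Wp^p(\rho,\eta)$. For $|t|\le1$, the $t$-derivative of the integrand is bounded in
absolute value by $p(|x-y|+|v(x)-w(y)|)^p\in L^1(\pi)$. Dominated convergence therefore
gives $F'(0)=L_1(v)+L_2(w)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:identify}]
By Tonelli's theorem, $\mu(|g|*\phi_\sigma)=\rho(|g|)<\infty$. Hence
$g\in L^1(\delta_x*\gamma_\sigma)$ for $\mu$-a.e.\ $x$, and $\mu(g*\phi_\sigma)=\rho(g)$.
Fix such an $x$. The deterministic sequence
\[
\rho_n^x=(1-t_n)\rho+t_n\,\delta_x*\gamma_\sigma
\]
has tangent $V^\mu_x$ at $\rho$, and the constant sequence $\eta$ has tangent $0$. By
\eqref{eq:weak} and Proposition~\ref{prop:upper},
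\[
(g*\phi_\sigma)(x)-\rho(g)
\le\limsup_{n\to\infty}\frac{\Wp^p(\rho^x_n,\eta)-\Wp^p(\rho,\eta)}{t_n}
\le L_1(V^\mu_x).
\]
As functions of $x$, the two outer expressions are $\mu$-integrable with integral zero;
for the right one this is Proposition~\ref{prop:field}(ii). They are therefore equal
$\mu$-a.e. For the second assertion, keep $\rho$ fixed and apply the same argument to
$(1-t_n)\eta+t_n\,\delta_y*\gamma_\sigma$, with $g^c$ and $L_2$ in place of $g$ and $L_1$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

All four limits in Theorem~\ref{thm:main} come from one CLT for vector fields and one
deterministic approximation. Condition \eqref{eq:moment} enters only through
Proposition~\ref{prop:field}. There the threshold $p-1$ is what makes the weight $B$ in
\eqref{eq:product} belong to $L^p(\rho)$. The theorem therefore remains true whenever the
sampled distributions lie in $\cP_p$ and satisfy the conclusions of that proposition. A
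distribution that is not sampled needs only a finite $p$th moment, which is why the
sub-Weibull assumption disappears from Part (iii).

We have not tried to optimize the tail condition. Sub-Gaussianity alone is not enough
under the null: for $d=1$, $p>2$, and $\mu=N(0,s^2)$ with $\sigma^2<(p-2)s^2$, Wang
\cite{Wang} shows that $\sqrt n\,\GWp(\hat\mu_n,\mu)$ diverges in probability. The
bootstrap and minimum distance estimation results of \cite{GKNR} are separate from its
main theorem and are not treated here.

\end{document}
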